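# Fully Retroactive Approximate Range Searching in Linear Space and Sublogarithmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodrich and Simons solve fully retroactive approximate range reporting with $O(n\log n/\log\log n)$ space, $O(\log n+k)$ query time and $O(\log n)$ amortized update time. We reduce the space to $O(n)$ in their model. For word-size coordinates and times, we obtain $O(n)$ space, optimal $O(\log n/\log\log n+k)$ worst-case query time, and $O(\log^{1/2+\delta}n)$ amortized update time, all deterministically. These bounds come from a new structure for dynamic orthogonal segment intersection and vertical ray shooting. It attains the time bounds of Chan and Tsakalidis in linear space and without their assumption of polynomially bounded $x$-coordinates.

## 1. Introduction

A *fully retroactive point set* [DIL07, GS11] consists of $n$ points in $\mathbb R^d$, for fixed $d$, each with a lifetime $[a,b)$. An update adds or removes a point together with its lifetime. Inserting or cancelling an operation in the past takes $O(1)$ such updates. An *approximate range query* $(q,r,\varepsilon,t)$, with $0<\varepsilon\le1$, concerns the points alive at time $t$. It must report all of them within distance $r$ of $q$ and none beyond distance $(1+\varepsilon)r$. We write $k$ for the output size.

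The z-order reduces such a query to $O(\varepsilon^{1-d})$ queries in the following *segment problem* (Section 8). Maintain horizontal segments $[a,b)\times\{y\}$ under insertions and deletions, and support two queries:

- **Reporting $(t,I)$:** list the segments with $a\le t<b$ and $y$ in the interval $I$.
- **Ray shooting $(t,y_0)$:** find the lowest segment with $a\le t<b$ and $y\ge y_0$.

### Previous results

Because of this reduction, the state of the art includes all results on segment reporting. The table omits $O(\cdot)$, and $\varepsilon,\delta>0$ are constants. Sublogarithmic bounds are for integer inputs.

| Source | Space | Query | Update |
|---|---|---|---|
| Mortensen [Mo03]; Goodrich–Simons [GS11] | $n\frac{\log n}{\log\log n}$ | $\log n+k$ | $\log n$ |
| Blelloch [Bl08] | $n$ | $\log n+k\frac{\log n}{\log\log n}$ | $\log n$ |
| Nekrich [Ne10] | $n\frac{\log n}{\log\log n}$ | $\frac{\log n}{\log\log n}+k$ | $\log^{1+\delta}n$ |
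| Chan–Tsakalidis [CT18], for integer times bounded by $n^{O(1)}$ | see below | $\frac{\log n}{\log\log n}+k$ | $\log^{1/2+\delta}n$ |
| **This paper** | $n$ | $\frac{\log n}{\log\log n}+k$ | $\log^{1/2+\delta}n$ |

We know of no linear-space bound for the structure of [CT18]. Nor do we know of any earlier linear-space structure with $O(\log n+k)$ reporting time and $O(\log n)$ update time.

For ray shooting, linear space was known with $O(\log n)$ query and update time [Bl08, GK09], or with $O(\log n/\log\log n)$ query and $O(\log^{1+\delta}n)$ update time [Ne10]. Chan and Tsakalidis obtain $O(\log n/\log\log n)$ expected query time and $O(\log^{1/2+\delta}n)$ update time, again for polynomially bounded times.

That restriction matters for retroactivity, where a new time may fall between any two old ones. The standard online reduction to a polynomial range relabels $\Theta(\log n)$ keys per insertion, which destroys the update bound.

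### New results

We use a word RAM with multiplication and word length $w\ge\log n$. Coordinates occupy $O(1)$ cells and can be compared in constant time. Let $\pi$ be the worst-case time for an insertion, deletion or predecessor search among $O(n)$ coordinates in linear space. Always $\pi=O(\log n)$. For $O(w)$-bit integers, $\pi=O(\sqrt{\log n/\log\log n})$ deterministically [AT07].

**Theorem 1.** For every fixed $\delta>0$, the segment problem has a deterministic data structure with

- $O(n)$ space,
- $O(\log^{1/2+\delta}n+\pi)$ amortized update time, and
- $O(\log n/\log\log n+\pi+k)$ worst-case reporting time.

A Las Vegas query algorithm on the same structure performs ray shooting in $O(\log n/\log\log n+\pi)$ expected time.

**Theorem 2.** Fix $d\ge1$ and $\delta>0$. A fully retroactive point set can be maintained deterministically in $O(n)$ space with the following bounds. The parameter $\varepsilon$ is chosen at query time.

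1. For real inputs, updates take $O(\log n)$ amortized time, and approximate range queries take $O(\varepsilon^{1-d}\log n+k)$ worst-case time.
2. For $w$-bit integer coordinates and times, updates take $O(\log^{1/2+\delta}n)$ amortized time, and approximate range queries take $O(\varepsilon^{1-d}\log n/\log\log n+k)$ worst-case time. For constant $\varepsilon$, a $(1+\varepsilon)$-approximate nearest neighbor at any time $t$ is found in $O(\log n/\log\log n)$ expected time.

For constant $\varepsilon$, the range query time in part 2 is optimal among structures with polylogarithmic update time and word length.

Part 1 assumes constant-time z-order and quadtree primitives, as in [GS11]. Part 2 assumes that the bits of $d$ words can be interleaved in constant time. With standard instructions, interleaving takes $O(\log w)$ time, which is absorbed whenever $w\le2^{\sqrt{\log n}}$. We do not claim that the update time is optimal.

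### Techniques

Our framework comes from Mortensen [Mo06], Wilkinson [Wi14], and Chan and Tsakalidis [CT17, CT18]. It uses a time tree of very large degree, reduces each node to small instances, and solves those by word packing. We add three ingredients.

1. **Private lookup tables.** The children of a node keep permanent names. A table owned by the node translates packed names into current ranks. Rebuilding this table is cheaper than relabeling the stored segments.
2. **A pairing rule.** Rebalancing can push a segment through many levels, and storing its middle part at each of them is too expensive. We store a middle part in the expensive way only after pairing the segment with a disjoint one, in the spirit of majority voting [BM91]. Lemma 8 shows that only linearly many pairs ever form.
3. **A space reduction.** The resulting structure is used both on a sparse set of representatives and, with short words, on many small groups.

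## 2. Conventions and tools

Sections 2–6 handle at most $N$ updates, starting from the empty set. Fix a constant $0<\eta\le1/16$ and assume $N$ is large. Put
$$L=\lceil\log N\rceil,\qquad \sigma=\log^2L,$$
and let $F$ be the power of two in $[L^\eta,2L^\eta)$.

We use three published results.

- **Integer search [AT07].** Sets of $O(L)$-bit integers support updates and predecessor search in $O(\sigma)$ deterministic time and linear space. We also use these as dictionaries.
- **List labeling [IKR81].** Under insertions, a list of $\beta$ elements can be given increasing integer labels in $[0,O(\beta))$, with $O(\log^2\beta)$ amortized time and label changes per insertion. The label range changes only when $\beta$ doubles.
- **Priority search trees [Mc85].** On $m$ points, updates take $O(\log m)$ time and three-sided reporting takes $O(\log m+k)$ time, using comparisons.

**Keys.** A key is a pair (coordinate, creation number), ordered lexicographically. For each axis we keep a sorted list of all keys ever created. Each input segment receives a fresh $y$-key. Every structure below gives each segment it receives two fresh time keys, the left one first, so its endpoints are distinct. Only a new coordinate requires a search costing $\pi$. A fresh key for a known coordinate is appended to that coordinate's run in the list.

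A query replaces $t$ by the last key with coordinate at most $t$, and $I$ by the corresponding range of keys. This costs $O(\pi)$ once and preserves all answers.

**Accounting.** Amortized bounds refer to update sequences starting from the empty set. Memory is allocated consecutively and initialized, so the memory used is bounded by the total update time.

A *$(\lambda,U)$-structure* stores up to $2^\lambda$ segments. It has amortized update time $O(U)$ and worst-case reporting time $O(\lambda/\log L+k)$, excluding the searches that cost $\pi$. Any structure of capacity $2^\lambda$ is rebuilt after every $2^\lambda$ updates. We may therefore assume that it receives at most $2^{\lambda+1}$ insertions.

Duplicate outputs are removed by temporary marks. A reporting algorithm with time $O(Q+k)$ gives an *emptiness test* with time $O(Q)$: stop it once it exceeds its time bound for $k=0$, and undo its marks.

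**Blocks.** To *block a set of keys with parameter $D$*, partition the key axis by *cuts* into intervals called blocks. When a block holds more than $D$ keys, split it at its median. Blocks never merge, so $m$ insertions cause $O(m/D)$ splits. We label the blocks by list labeling, with $O(L^2)$ amortized label changes per split.

The next lemma is a version of Mortensen's colored predecessor structure [Mo06].

**Lemma 3.** Any family of sets of keys supports insertions and deletions in $O(\sigma)$ amortized time. The predecessor or successor of any key in any of the sets can be found in $O(\sigma)$ worst-case time. We assume $N^{O(1)}$ updates in total.

*Proof.* Include the set of all keys in the family. Block each set with $D=L^3$, and store each block in a balanced tree. Keep the cuts of all sets in one sorted, labeled master list, with a balanced tree on top.

Every key points to the last master cut at or before it. A new key copies this pointer from its predecessor. Each set keeps two integer search structures: one on the master labels of its cuts, and one on the master labels of the cuts that start its nonempty blocks.

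A search follows the key's pointer, finds the correct block by integer search, and searches that block. If necessary it moves to the nearest nonempty block. This takes $O(\sigma)$ time, as does an update without a split.

A new cut changes $O(L^3)$ key pointers, because the set of all keys is itself blocked. It also changes $O(L^2)$ labels amortized. Its total cost of $O(L^3)$ is paid by $\Omega(L^3)$ insertions. ∎

We use Lemma 3 for all searches in sets of keys. Each set also keeps a balanced tree on its own cuts. A set that has received $m$ insertions can then be binary searched with $O(\log m+\log L)$ probes.

**Lemma 4.** If $L^\eta\le\lambda=O(L)$, there is a $(\lambda,\lambda^6)$-structure.

*Proof.* Apply list labeling to the keys on each axis. The labels have $O(\lambda)$ bits.

For each dyadic interval of $y$-labels, store its segments in an $F$-ary segment tree on the time labels. Create nodes on demand, and find roots by dictionary. Each tree has height $O(\lambda/\log L)$. Each node keeps its segments in a balanced tree and a linked list, both sorted by $y$.

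A segment belongs to $O(\lambda)$ segment trees and to $O(F\lambda)=O(\lambda^2)$ nodes in each. Placing or removing it therefore costs $O(\lambda^4)$. With $O(\lambda^2)$ relabelings, an update costs $O(\lambda^6)$.

A range of $y$-labels is either a single label, or a suffix of one dyadic interval followed by a prefix of another. In each of these at most two trees, walk toward $t$. At every node, scan the list from the appropriate end until it leaves the range. ∎

## 3. From few colors to few items

The following lemma adapts ideas from [Mo06, MPP05].

**Lemma 5.** Let $S$ be a dynamic set of items with distinct $y$-keys. Each item has one of at most $C$ colors, named by $O(L)$-bit integers. We can maintain subsets of $S$, called *buckets*, each of size at most $CL^3+1$, with these properties.

**(a)** An update causes $O(F)$ bucket insertions and deletions and takes $O(F\sigma)$ further time, both amortized.

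**(b)** Given an interval $I$, in $O(\sigma)$ time we can find $O(1)$ buckets such that, for every color occurring in $I$, their union contains an item of that color in $I$.

**(c)** Suppose some colors are declared *active*, and we can test whether an interval contains an active item. Given $y_0$, with $O(\log L)$ tests and $O(\sigma\log L)$ further time we can find $O(1)$ buckets whose union contains the lowest active item at or above $y_0$, if one exists.

*Proof.* Keep each color in a sorted linked list. Block $S$ with $D=CL^3$, and make each block a bucket. Items inherit their block's label, which has $\Lambda=O(L)$ bits. A dyadic interval of labels has *order $j$* if its length is $2^j$.

For an item $e$, let $\alpha(e)$ be the least order of a dyadic interval containing the labels of both $e$ and its predecessor of the same color. If there is no such predecessor, put $\alpha(e)=\Lambda$. For $j<\Lambda$, item $e$ is the first of its color in its order-$j$ interval exactly when $j<\alpha(e)$.

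Call the integer intervals $[pF^r,(p+1)F^r)\subseteq[0,\Lambda)$ *canonical*. There are $O(1/\eta)=O(1)$ possible values of $r$. Hence every $j$ lies in $O(1)$ canonical intervals, and every $[0,\alpha)$ is a disjoint union of $O(F)$ of them.

For each canonical $J$ in the decomposition of $[0,\alpha(e))$, put $e$ in the bucket $(J,Z)$, where $Z$ is the dyadic interval of order $\max J$ containing its label. Since $\max J<\alpha(e)$, such a bucket holds at most one item per color. Buckets are created on demand and found by dictionary. Build symmetric buckets for last items. We obtain:

> (∗) For a dyadic interval $Z'$ of order $j<\Lambda$, the first and last items of every color in $Z'$ lie in $O(1)$ known buckets, namely those $(J,Z)$ with $j\in J$ and $Z\supseteq Z'$.

For (b), if both ends of $I$ lie in one block, return that block. Otherwise take the smallest dyadic interval containing the two end labels, and apply (∗) to its halves. If a color occurs in $I$ in the upper half, its first item in that half also lies in $I$. The lower half is symmetric.

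For (c), binary search for the least $j$ such that the order-$j$ interval around the label of $y_0$ contains an active item at or above $y_0$. If $j=0$, return the block. Otherwise the desired item is the first of its color in the upper half of that interval, and (∗) applies.

For (a), an ordinary update affects only the item and its two neighbors of the same color. A split causes $O(D)$ operations on block buckets. Each block lists its at most $2C$ items that are first or last of their color in the block. Splitting or relabeling a block affects the other buckets only through these items and their same-color neighbors. We remove all affected memberships before adding the new ones. A split thus causes $O(D+L^2CF)=O(D)$ bucket operations amortized, and is paid by $\Omega(D)$ insertions. ∎

Suppose each bucket can report its active items in $I$ in time $O(Q+k)$. Then all active items of $S$ in $I$ can be reported in time $O(Q+\sigma+k)$. Query the buckets from (b), and walk the color list in both directions from each item found that has not yet been reported.

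## 4. One-sided queries on a small set

Let $\ell\ge L^\eta$ and $g\ge F$ be integers with $g\ell=o(L)$. Consider an ordered list of *columns* with $2\ell$-bit names. New columns may be inserted, but the relative order of existing names never changes. Assume that the current rank of one name is available in $O(1)$ time. Assume also that a packed list of $O(g)$ names can be translated into packed ranks in $O(\tau)$ time, where $\tau\ge1$.

**Lemma 6.** A set of at most $2^{5\ell}$ items, each with its own $y$-key and a column, can be maintained in amortized time
$$O\bigl(F+\tau(1+F\ell/g)\bigr).$$
The items with $y\in I$ whose column is left of a given column can be reported in worst-case time
$$O\bigl(\min(\tau,\log L)\,\ell/\log L+k\bigr).$$
The same holds for "right of". All instances share lookup tables built in $N^{o(1)}$ time.

*Proof.* We use a priority search tree with many records per node, as in [ASV99, Wi14, Br16]. Updates are applied immediately, which makes the query bound worst-case.

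**Fixed positions.** First consider *records* (position, column), with at most one record per position. Positions lie in $[0,F^H)$, where $F^H=2^{O(\ell)}$, so $H=O(\ell/\log L)$. Order the records by column, breaking ties by position.

A *page* is a sorted, packed list of $O(g)$ records. It occupies $o(L)$ bits. Once names have been translated to ranks, merging, splitting or filtering pages is a table lookup. A page operation therefore costs $O(\tau)$.

Take the complete $F$-ary tree on the positions, stored in an array. Every record lies in the page $P_u$ of exactly one node $u$ on the path to its position. Call $u$ *terminal* if all its proper descendants have empty pages. We maintain two invariants:

- **(I1)** Every record in $P_u$ precedes every record stored below $u$.
- **(I2)** $|P_u|\le3g$, and $|P_u|\ge g$ unless $u$ is terminal.

A second page $T_u$ holds a copy of the first record of each nonempty child. By (I2), $u$ is terminal exactly when $T_u$ is empty.

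**Updates.** To insert or delete a record $e$, find the first node $u$ on its path such that $u$ is terminal or $e\le\max P_u$. This condition is monotone along the path, so binary search takes $O(\log L)$ time. If $e$ is present, it lies in $P_u$. If it is new, adding it to $P_u$ preserves (I1).

Change $P_u$, and then *repair* $u$:

- **Push.** If $|P_u|>3g$, move its last $g$ records to the appropriate children.
- **Pull.** If $|P_u|<g$ and $u$ is not terminal, move the first $g$ records in the union of its children's pages into $P_u$. Move them all if there are fewer than $g$.

After a push or pull, repair the children recursively and recompute $T_u$. At the end, update the $T$-page of the parent of the starting node.

Pages never exceed $4g$ records, so one push suffices, and it preserves (I1). A pull preserves (I1) because every record below a child is preceded by at least $g$ records in that child. If a pull moves fewer than $g$ records, all children were terminal, and $u$ becomes terminal. Thus repair restores (I2).

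Each push or pull costs $O(F\tau)$. To count them, define
$$\phi(u)=\begin{cases}\max(0,|P_u|-2g)&\text{if $u$ is terminal},\\ \bigl||P_u|-2g\bigr|&\text{otherwise},\end{cases}\qquad \Phi=\sum_u\operatorname{height}(u)\,\phi(u).$$
Inserting or deleting a record raises $\Phi$ by at most $H$. A push or pull lowers $\phi(u)$ by at least $g$, and raises the sum of $\phi$ over the children by at most $g$. It therefore lowers $\Phi$ by at least $g$. The amortized update time is $O(\log L+\tau(1+FH/g))$.

**Queries.** Call a record *eligible* if its column is left of the query column. The eligible records form a prefix of each page.

Visit the two paths bounding the position range. At each node $u$ on them, find the eligible prefixes of $P_u$ and $T_u$, by translation or by binary search. This takes $O(\min(\tau,\log L))$ time. Filtering these prefixes by position needs no ranks and takes $O(1)$ lookups. It yields the answers in $P_u$, and the off-path children inside the range that hold an eligible record.

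Explore each such child $u'$ recursively, scanning $P_{u'}$ and $T_{u'}$ up to the first ineligible record. Every node visited off the paths supplies an answer, so this takes $O(k)$ time. By (I1) and (I2), no answer is missed.

**General keys.** Block the items with $D=L^3$. Each block keeps a priority search tree and a list sorted by column, both updatable in $O(\log L)$ time. Each nonempty block contributes the record (block label, leftmost column) to the structure above.

An update changes $O(1)$ records amortized, including splits, relabeling, and rebuilding when the label range grows. Allocating the array costs $O(F)$ amortized time.

A query uses the priority search trees of the two end blocks. Among the blocks between them, the structure above finds exactly those that contain an answer, and we scan their lists. ∎

## 5. The time tree

**Lemma 7.** Let $\ell\ge L^\eta$, $\lambda=O(L)$ and $h=\lceil\lambda/\ell\rceil\ge L^{2\eta}$. If there is a $(5\ell,U)$-structure, then there is a $\bigl(\lambda,\ L^{3\eta}(U+h+\ell)\bigr)$-structure.

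The proof occupies this section. Put
$$B=2^\ell,\qquad W_i=B^{i+2},\qquad g=\lceil h/\log L\rceil .$$
Note that $B$ exceeds every fixed power of $L$, that $g\ge F$, and that $g\ell=o(L)$. Let $m\le2^{\lambda+1}$ be the total number of insertions.

### 5.1 Nodes and their segments

The tree has levels $1,\dots,h$, with the leaves on level 1. The nodes of each level partition the time axis into half-open intervals, refining the level above. Initially each level has one node. Nodes split but never merge. The endpoints of deleted segments remain in the tree for balancing purposes.

The *home* of a segment is the lowest node containing both its endpoints. The level of the home never decreases.

A leaf stores all current segments that have an endpoint in it. A node $v$ on level at least 2 stores four sets:

- $\mathrm{Left}(v)$, the segments $[a,b)$ with $a\in v$ and $b\notin v$;
- $\mathrm{Right}(v)$, the segments with $b\in v$ and $a\notin v$;
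- $K(v)$ and $M(v)$, which partition the segments with home $v$.

The time intervals in $K(v)$ always intersect pairwise. This will make $K(v)$ cheap to maintain, whereas $M(v)$ is expensive.

A segment *arrives* at $v$ when it is inserted with home $v$, or when its home rises to $v$ from a child.

> **Pairing rule.** If the arriving interval meets every interval in $K(v)$, add the segment to $K(v)$. Otherwise choose a member of $K(v)$ disjoint from it, and put both segments in $M(v)$. They form a *pair* on the level of $v$.

To apply the rule, it suffices to inspect the largest left endpoint and the smallest right endpoint in $K(v)$.

When $v$ splits, a segment whose endpoints stay together keeps its status, $K$ or $M$, in its new home. Deleting a segment does not affect its partner. Consequently each segment belongs to at most one pair per level.

### 5.2 Balancing

The *level-$i$ weight* of an endpoint is $i$ if its segment has ever been paired on level $i$ or $i+1$. Otherwise it is 1. The weight of a level-$i$ node is the total level-$i$ weight of its endpoints. Endpoint weights never decrease.

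After an insertion, while some node $v$ on some level $i$ has weight above $W_i$, we split $v$ into parts with weights in $[W_i/4,\,3W_i/4]$. Segments with home $v$ whose endpoints become separated then arrive at the parent. This may create pairs and cause further splits.

Between updates a level-$i$ node has at most $W_i$ endpoints. Hence at all times
$$\text{a level-$i$ node contains at most } W_i+2 \text{ endpoints.}\tag{1}$$
A child therefore contributes at most $i(W_{i-1}+2)\le W_i/4$ to the weight of its parent. So the required split exists: group the children greedily until a group has weight at least $W_i/4$, and add any remainder to the last group. For a leaf, group the endpoints instead.

Splitting terminates, because every part contains an endpoint. The root never splits, because its weight is at most $2mh\le W_h$.

Let $\Omega_i\le2mh$ be the final total level-$i$ weight. Once level $i$ has more than one node, each of its nodes has weight at least $W_i/4$. In that case
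$$\text{level $i$ has at most } 4\Omega_i/W_i \text{ nodes.}\tag{2}$$
Each of these nodes has at least $W_i/(4h)$ endpoints. By (1), every node therefore has at most $8hB\le B^2$ children.

### 5.3 The number of pairs

**Lemma 8.** At most $3m$ pairs are formed in total.

*Proof.* Let $f(s)$ be the level of the home of $s$ when it is deleted, or at the end if it is never deleted. Call a pair on level $i$ *bad* if both members have $f\ge i+2$.

Charge every other pair on level $i$ to a member with $f\in\{i,i+1\}$. Each segment is charged at most twice, so there are at most $2m$ such pairs.

Now consider a bad pair $[a,b)$, $[a',b')$ with $a<b<a'<b'$, formed in a level-$i$ node $v$. Let $\Gamma$ be the *final* level-$(i+1)$ node containing $b$. The final level-$(i+1)$ partition separates $a$ from $b$, and $a'$ from $b'$. Thus $\Gamma$ contains neither $a$ nor $b'$, and
$$\Gamma\subseteq(a,b')\subseteq v .$$
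Charge the pair to $\Gamma$.

Consider the moment when the last level-$i$ pair charged to $\Gamma$ is formed. The endpoints $b$ of all level-$i$ pairs charged to $\Gamma$ are distinct and already present. They lie in $\Gamma$, which at this moment lies inside a single level-$i$ node. By (1), there are at most $W_i+2$ of them.

If a bad pair exists on level $i$, then level $i+1$ ends with several nodes, so (2) applies. The number of bad pairs on level $i$ is therefore at most
$$(W_i+2)\,\frac{4\Omega_{i+1}}{W_{i+1}}\le\frac{16mh}{B}.$$
Summing over all levels gives at most $16mh^2/B\le m$. ∎

### 5.4 Secondary structures

**Tables.** The children of a node are its columns, with $2\ell$-bit names. When a child splits, its first part inherits the name and the other parts receive unused names.

A node on level $i\ge2$ owns a table that translates any $\lfloor i/2\rfloor$ packed names into packed ranks. The table has at most $B^i$ entries of $O(L)$ bits, and can be built in time
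$$O(iB^i)=O(W_{i-1}).\tag{3}$$
A node with one child needs no table, so the initial tree costs only $O(h)$. Lemma 6 now applies on level $i$ with $\tau_i=1+g/i$. We have
$$\tau_i=O(h/i),\qquad\sum_{i\le h}\tau_i=O(h+g\log h)=O(h).\tag{4}$$

**Colored sets.** Each leaf uses a $(5\ell,U)$-structure. In an internal node $v$, let $c(x)$ denote the child containing $x$, and compare children from left to right. Let $p$ be the largest left endpoint in $K(v)$. Every interval of $K(v)$ contains $p$.

We apply Lemma 5 to the following five colored sets. The last column defines the active items for a query time $t\in v$.

| Set | Color of $[a,b)$ | Active when |
|---|---|---|
| $\mathrm{Left}(v)$ | $c(a)$ | $c(a)<c(t)$ |
| $\mathrm{Right}(v)$ | $c(b)$ | $c(t)<c(b)$ |
| $K(v)$, copy used if $t\le p$ | $c(a)$ | $c(a)<c(t)$ |
| $K(v)$, copy used if $t>p$ | $c(b)$ | $c(t)<c(b)$ |
| $M(v)$ | $(c(a),c(b))$ | $c(a)<c(t)<c(b)$ |

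There are at most $B^4$ colors, so every bucket has at most $B^5$ items.

Buckets of the first four sets use Lemma 6. Buckets of $M(v)$ use $(5\ell,U)$-structures. In these, each segment is trimmed to run from the right boundary of $c(a)$ to the left boundary of $c(b)$. A trimmed segment contains $t$ exactly when it is active.

Put $R=F^2(U+h+\ell)\log L$. By Lemmas 5 and 6 and by (4), an update to one of the first four sets on level $i$ has amortized cost
$$O\Bigl(F\Bigl(F+\frac hi\Bigl(1+\frac{F\ell}{g}\Bigr)\Bigr)\Bigr)=O(R/i).$$
An update to $M(v)$ or to a leaf costs $O(R)$. Locating a key on a level costs $O(\sigma)=O(R/h)$.

### 5.5 Queries

Find the nodes $v_1,\dots,v_h$ containing $t$. Query the leaf $v_1$. In every other $v_i$, report the active items in $I$ from the four applicable sets.

Every active segment contains $t$. For $K(v)$, this follows from $a<t\le p<b$ or from $a\le p<t<b$. For the other sets it is immediate.

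Conversely, suppose $s$ contains $t$. Let $i$ be least such that $v_i$ contains an endpoint of $s$. If $i=1$, the leaf stores $s$. Otherwise the endpoints of $s$ lie on opposite sides of $v_{i-1}$, so $s$ is active in $v_i$. A segment can be reported only on this level or at its home, hence at most twice.

By (4), the query time is
$$O\Bigl(\sum_i\bigl(\sigma+\tau_i\ell/\log L\bigr)+k\Bigr)=O(\lambda/\log L+k).$$

### 5.6 Updates

Apart from splits, an update costs $O(R+\sum_iR/i)=O(R\log h)$. Each pair costs $O(R)$, including the changes to $O(1)$ node weights. By Lemma 8, all pairs together cost $O(mR)$.

Consider splitting a level-$i$ node $v$ of weight $\omega>W_i$, with parent $u$. We enumerate its at most $\omega$ endpoints from a sorted list, and then proceed as follows.

1. Remove the segments with an endpoint in $v$ from the colored structures of $u$.
2. Form the parts, build their tables, and rebuild the table of $u$.
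3. Reinsert the removed segments into the same sets of $u$, with their new colors.
4. Fill the structures of the parts by insertions.
5. Process the arrivals at $u$.

No other node's secondary structures change.

By (3), the tables cost $O(\omega)$. There are $O(\omega)$ updates to sets $\mathrm{Left}$, $\mathrm{Right}$ and $K$, or to leaves if $i=1$. Each costs $O(R/i)$.

Every segment of $M(v)$ or $M(u)$ handled in steps 1–4 has been paired on level $i$ or $i+1$. It therefore has an endpoint in $v$ of level-$i$ weight $i$. There are at most $\omega/i$ such segments, and each costs $O(R)$. So the split costs $O(\omega R/i)$, excluding the new pairs, which are already counted.

A split into $q\ge2$ parts has $\omega\le qW_i$ and adds $q-1\ge q/2$ nodes. By (2), the weights $\omega$ of all level-$i$ splits sum to at most $8\Omega_i$.

Let $P_i$ be the number of pairs formed on level $i$. Then $\Omega_i\le2m+4i(P_i+P_{i+1})$. By Lemma 8, all splits together cost
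$$O\Bigl(R\sum_i\frac{\Omega_i}{i}\Bigr)=O\Bigl(R\Bigl(m\log h+\sum_iP_i\Bigr)\Bigr)=O(mR\log L).$$
Since $R\log L=O(L^{3\eta}(U+h+\ell))$, Lemma 7 follows. ∎

## 6. Bootstrapping and ray shooting

**Proposition 9.** Up to $N$ updates can be supported in $O(L^{1/2+4\eta}+\pi)$ amortized time each. Reporting takes $O(L/\log L+\pi+k)$ worst-case time, and ray shooting takes $O(L/\log L+\pi)$ expected time.

After $m\ge1$ updates, the structure occupies $O(mL^{1/2+4\eta})$ cells of $O(L)$ bits, plus $O(m)$ space for the coordinates and their search structures. It also needs lookup tables, built in $N^{o(1)}$ time, and $O(N)$ scratch cells. Both can be shared among instances.

*Proof.* Let $\ell_1=\lceil L^\eta\rceil$ and $\ell_2=\lceil L^{1/2-\eta}\rceil$.

1. Lemma 4 gives a $(5\ell_1,L^{6\eta})$-structure.
2. Apply Lemma 7 with $\ell=\ell_1$ and $\lambda=5\ell_2$. Here $h=\Theta(L^{1/2-2\eta})$, and $6\eta\le1/2-2\eta$. We get a $(5\ell_2,L^{1/2+\eta})$-structure.
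3. Apply Lemma 7 with $\ell=\ell_2$ and $\lambda=L$. Here $h=\Theta(L^{1/2+\eta})$. We get an $(L,L^{1/2+4\eta})$-structure.

The space bound follows from the update bound.

For ray shooting we use the random-order technique of [Ch99] in the outermost tree. The answer is the lowest active item at or above $y_0$ among the $O(h)$ sets queried in Section 5.5. We regard the leaf as a single bucket whose active items are those containing $t$.

One emptiness test on each of these sets costs $O(L/\log L)$ in total. Any single test on a set or bucket costs $O(\ell_2)$, because of the minimum in Lemma 6.

To *evaluate* a set means to find its lowest active item at or above $y_0$. Apply Lemma 5(c), and then binary search the $y$-keys of each of the $O(1)$ resulting buckets with emptiness tests. This takes $O(\ell_2^2)$ time.

Process the sets in random order. Test whether each has an active item at or above $y_0$ and strictly below the best found so far. Evaluate it only if it does. The $j$-th set is evaluated with probability at most $1/j$. The expected cost of all evaluations is therefore $O(\ell_2^2\log h)=o(L/\log L)$. ∎

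## 7. Linear space: proof of Theorem 1

Work in phases. Let $n$ be the number of segments at the start of a phase; bounded $n$ is handled by brute force. Put
$$L=\lceil\log n\rceil,\qquad\rho=L^{1/2+4\eta},\qquad A=2^{\lceil L^\eta\rceil},\qquad s=A^3 .$$
The phase lasts $\lceil n/\rho\rceil$ updates. Segments present at its start are *old*, and the others are *new*.

We keep all current coordinates in sorted lists, at cost $O(\pi)$ per update. At the start of a phase we can therefore give the old endpoints and heights distinct ranks in $O(n)$ time. To convert a query to these ranks, store every $L$-th old coordinate in a predecessor structure and finish by binary search. This takes $O(n)$ preprocessing time and $O(\pi+\log L)$ query time.

**Groups.** Build a static complete $A$-ary tree on the endpoint ranks. Its height is $O(L^{1-\eta})$. Assign each old segment to the lowest common ancestor of its endpoints. At each node, sort the assigned segments by $y$ and cut them into *groups* of size $s$. Only the last group of a node may be smaller; groups of size $s$ are *full*.

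Integer search structures at the nodes and groups locate a query among the groups, and convert it to ranks within a group, in $O(\log^2L)$ time. They take $O(n)$ space and $O(n\log^2L)$ construction time in total.

Store each group, in its own rank space, using Proposition 9 with $N=2s$. Run this instance with cells of $O(\log s)$ bits, packed into machine words and addressed relative to its own memory region. The simulation has constant overhead. All groups share the lookup tables and scratch space.

A group of $m$ segments receives at most $2m$ updates during the phase. It needs $O(m\log^2s)=O(mL^{2\eta})$ bits, which is $O(m)$ words, and we reserve this space in advance. Its total update time is $O(mL^\eta)$, and its query time is $O(L^\eta/\log L+k)$.

**Representatives.** Divide each full group into at most $A^2$ *classes*, according to the two children that contain a segment's endpoints. All intervals in a class contain a common point, namely the last leaf of the child containing their left endpoints.

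Keep the surviving members of each class in two doubly linked lists, one by increasing $a$ and one by decreasing $b$. The members containing $t$ form a prefix of one of these lists. Comparing $t$ with the common point tells us which. Call the two list heads the *representatives* of the class. If any member contains $t$, then a representative does.

Store all representatives and all new segments in one *global* instance of Proposition 9, with $N=n$. Initially there are at most $2n/A$ representatives. An insertion goes to the global instance. Deleting an old segment updates its group and its lists, and changes $O(1)$ representatives. The global instance thus receives $O(n/\rho)$ updates in the phase and occupies $O(n)$ space.

**Update time.** A phase costs $O(nL^\eta+\pi n/\rho)$, including construction. Charge each construction to the preceding phase, whose size is within a constant factor. The amortized update time is $O(L^{1/2+5\eta}+\pi)$. Choose $\eta=\min(1/16,\delta/5)$.

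**Reporting.** A query $(t,I)$ has three steps.

1. Query the global instance.
2. At each node on the path to $t$, query the first and last groups that originally had a member with height in $I$. Call these the *boundary groups*.
3. For each representative reported in step 1 whose group has all its original heights in $I$, scan the appropriate list of its class for members containing $t$.

Step 1 finds all new answers. An old answer is assigned to a node on the path to $t$. If it is not in a boundary group, then its group is full and lies within $I$. A representative of its class is then reported in step 1, and step 3 finds the answer.

Only true answers are produced, each $O(1)$ times. The time is
$$O\bigl(\pi+L/\log L+L^{1-\eta}(\log^2L+L^\eta/\log L)+k\bigr)=O(\pi+L/\log L+k).$$

**Ray shooting.** Shoot in the global instance. Let $y^*$ be the height found, or $\infty$ if there is none. A better answer must lie in a boundary group for $[y_0,y^*)$, since otherwise a representative below $y^*$ would have been hit.

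Process these $O(L^{1-\eta})$ groups in random order, as in Section 6. A test costs $O(L^\eta/\log L)$, and an evaluation by binary search costs $O(L^{2\eta})$. The expected number of evaluations is $O(\log L)$, so the expected total time is $O(\pi+L/\log L)$. ∎

## 8. Points in $\mathbb R^d$: proof of Theorem 2

Represent a point $p$ with lifetime $[a,b)$ by the segment $[a,b)\times\{z(p)\}$, where $z(p)$ is its position in the z-order. Every dyadic cube is an interval of this order, because its points share a prefix of their interleaved bits. Apply Theorem 1, with $\pi=O(\log n)$ for real inputs and $\pi=O(\sqrt{\log n})$ for integer inputs.

**Range queries.** For $d=1$, the query ball is itself an interval. For $d\ge2$, use the standard subdivision [AM00]. Start with $O(1)$ disjoint dyadic cubes of side $\Theta(r)$ covering the ball. Discard a cube that misses the ball. Accept a cube contained in the ball of radius $(1+\varepsilon)r$. Subdivide every other cube. In the integer case, a unit cube is a single point and is never subdivided.

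A subdivided cube meets the sphere of radius $r$ and has diameter greater than $\varepsilon r$. At side length $\Theta(r/2^j)$, only $O(2^{j(d-1)})$ cubes meet that sphere. So $O(\varepsilon^{1-d})$ cubes are examined. One reporting query for each accepted cube gives the stated bounds.

**Nearest neighbors.** As in [GS11], we begin with Chan's shifting lemma [Ch98]. Make $d$ even by adding a dummy coordinate if needed, scale the points into $[0,1)^d$, and put $v_j=\frac j{d+1}(1,\dots,1)$ for $0\le j\le d$. The lemma states that for every $q$ and every dyadic side length $e\le1$, some $q+v_j$ has distance at least $e/(2d+2)$ from the boundary of its dyadic cube of side $e$.

Maintain a structure for each of the $d+1$ shifted sets and each of the two ray directions. For integer inputs, round the shifts down to the grid. This does not change which cube of side at least one grid unit contains a shifted point.

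Let $\Delta$ be the distance from $q$ to the nearest live point. For some shift, these two points share a dyadic cube of diameter at most $c\Delta$, where $c=\sqrt d\,(4d+4)$. The live z-order predecessor or successor of the shifted query then lies in that cube. Thus $O(1)$ ray-shooting queries find a live point at distance $r\in[\Delta,c\Delta]$. If $\Delta=0$, they find a point coinciding with $q$, and we are done.

Otherwise, cover the ball of radius $r$ around $q$ by $O(\varepsilon^{-d})$ dyadic cubes of diameter at most $\varepsilon r/c$. By ray shooting, find one live point in each cube that has one. Return the closest of these points. Its distance from $q$ is at most $\Delta+\varepsilon r/c\le(1+\varepsilon)\Delta$.

**Optimality.** In the existential marked ancestor problem, nodes of a fixed $n$-node tree are marked and unmarked, and a query asks whether a node has a marked ancestor. With polylogarithmic update time and word length, a query requires $\Omega(\log n/\log\log n)$ cell probes [AHR98].

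Represent each marked node by a point at the origin whose lifetime is the node's Euler-tour interval. A node has a marked ancestor exactly when a ball around the origin contains a live point at that node's entry time. A reporting time of $O(Q+k)$ decides this in $O(Q)$ time. Hence $Q=\Omega(\log n/\log\log n)$. ∎
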